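\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\eps}{\epsilon}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator*{\E}{\mathbb{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{A Short Proof of the Streaming Lower Bound for Schatten Norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li and Woodruff proved that if $p>0$ is not an even integer, then a one-pass
$(1+\eps)$-approximation of the Schatten $p$-norm of a sparse $n\times n$ matrix
takes $n^{1-g(\eps)}$ bits of memory, where $g(\eps)$ tends to $0$ with $\eps$.
We give a short, self-contained proof. The hard matrix is a direct sum of signed
cycles, and the gap in its norm is the leading term of a binomial series.
Earlier proofs imported the Boolean Hidden Hypermatching lower bound, which rests
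on hypercontractivity. We replace it by a few lines based on the chain rule for
entropy, with no loss in the exponent. The bound holds for insertion-only streams
and for integer matrices with at most two non-zero entries in each row and column.
\end{abstract}

\section{Introduction}

Suppose that the non-zero entries of an $n\times n$ matrix $A$ arrive one by one,
each exactly once and in an arbitrary order. This is the \emph{insertion-only}
model. An algorithm reads the stream once and must then estimate
$\|A\|_p^p=\sum_i\sigma_i^p$, where $\sigma_1,\dots,\sigma_n$ are the singular
values of $A$. Call $A$ \emph{sparse} if each row and column has $O(1)$ non-zero
entries. A sparse matrix fits in $O(n)$ words, and the question is whether much
less memory will do.

Bury and Schwiegelshohn~\cite{BS15} showed that for the rank, which corresponds to
$p=0$, it will not. The main theorem of Li and Woodruff~\cite{LW16} (see
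also~\cite{LNW19}) gives the same answer for every $p>0$ that is not an even
integer. They reduce from Boolean Hidden Hypermatching (BHH) and obtain a block
diagonal matrix with random blocks. Most of their work goes into separating the
expected norms in the two cases, by means of Catalan and Stirling numbers and a
sign analysis of hypergeometric polynomials.

The simplest earlier proof that we know is due to Braverman, Chestnut, Krauthgamer,
Li, Woodruff and Yang~\cite{BCKLWY18}, and it also covers matrices presented row by
row. It quotes the hardness of cycle counting, which Verbin and Yu~\cite{VY11}
derived from BHH, and then compares the Laplacian spectra of $(2t+1)$-cycles and
$(4t+2)$-cycles. Both proofs thus depend on the lower bound for
BHH~\cite{GKKRW07,VY11}, a Fourier-analytic argument built on the inequality of
Kahn, Kalai and Linial~\cite{KKL88}. Assadi, Kol, Saxena and Yu~\cite{AKSY20}
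extended the cycle approach to several passes. Recently Yang~\cite{Yang26} gave a
nearly quadratic bound for dense matrices in streams with deletions, which does not
cover sparse or insertion-only inputs.

\subsubsection*{Our Contributions}
We prove the theorem of Li and Woodruff from first principles. The following
statement contains both of their formulations~\cite[Theorems 1 and 5]{LW16}.

\begin{theorem}[Lower Bound for Schatten $p$-Norms]\label{thm:main}
Let $p\in(0,\infty)\setminus2\Z$. For every integer $t\ge2$ there is $c=c(p,t)>0$
such that a randomized one-pass algorithm that estimates $\|A\|_p^p$, or $\|A\|_p$,
within a factor $1\pm c$ with a constant success probability greater than $1/2$
needs $\Omega_t(n^{1-1/t})$ bits. Hence a $(1+\eps)$-approximation needs
$\Omega_{p,\eps}(n^{1-g(\eps)})$ bits, where $g(\eps)\to0$ as $\eps\to0$.

This is true even if the stream is insertion-only, $A$ has at most two non-zero
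entries in each row and column, and the entries are integers bounded in terms of
$p$ and $t$.
\end{theorem}

The proof takes up Sections~\ref{sec:schatten} and~\ref{sec:proof}. Beyond linear
algebra and the binomial series, it uses only the textbook facts about entropy
listed in Section~\ref{sec:prelim}. Table~\ref{tab:compare} compares it with the
earlier proofs. Section~\ref{sec:ext}, which is not needed for
Theorem~\ref{thm:main}, shows that the same argument handles even $p$ and
row-order streams, and that one can take $g(\eps)=O_p(\eps^{1/(p+1)})$. We do not
revisit the algorithm of~\cite{LW16} or its results on other spectral functions.

\begin{table}[t]
\centering\small
\begin{tabular}{|l|l|l|l|}
\hline
Proof & Imported lower bound & Blocks & Source of the gap\\
\hline
\cite{LW16} & BHH & cliques with pendant edges & hypergeometric sums, Chernoff bound\\
\hline
\cite{BCKLWY18} & cycle counting, via BHH & cycles of two lengths & trigonometric power sums\\
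\hline
Here & none & signed cycles & one binomial coefficient\\
\hline
\end{tabular}
\caption{The ingredients of three proofs of the near-linear lower bound.}
\label{tab:compare}
\end{table}

\subsubsection*{Technical Overview}
\noindent\textbf{Lower Bound.}
The stream first fills the diagonal with random entries $\pm L$. It then joins
diagonal positions into disjoint cycles of length $t$, using entries $\pm1$. The
singular values of a cycle depend only on the product $s$ of its signs, and we give
all cycles the same $s$. For large $L$, flipping $s$ changes the contribution of
each cycle to $\|A\|_p^p$ by about $4t\binom{p/2}{t}L^{p-t}$. This is non-zero when
$p/2$ is not an integer, so a good estimate of the norm reveals $s$.

To see that $s$ is hard to find, cut the diagonal into $t$ segments and let each
cycle visit each segment once. Given the memory contents at the ends of the
segments, the segments are still independent. With $S$ bits of memory, a typical
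sign has squared bias $O_t(S/n)$, even when all earlier signs are known. Biases of
independent signs multiply, so the products along all the cycles together lack only
$O_t(n(S/n)^t)$ bits of entropy. They look uniform unless $S=\Omega_t(n^{1-1/t})$.

\vskip 1ex
\noindent\textbf{An example.}
For $t=2$ and $L=1$, the two kinds of cycle are represented by
\[
\begin{pmatrix}1&1\\1&1\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}1&1\\-1&1\end{pmatrix},
\]
with singular values $(2,0)$ and $(\sqrt2,\sqrt2)$. Since $2^p\ne2\cdot2^{p/2}$ for
$p\ne2$, these already give an $\Omega(\sqrt n)$ bound.

\vskip 1ex
\noindent\textbf{Ideas from earlier work.}
The plan of encoding a parity in each block of a block diagonal matrix comes
from~\cite{BS15,LW16}. Encoding it in a cycle is due to~\cite{VY11}, and the use of
cycle spectra for Schatten norms to~\cite{BCKLWY18}. Our signed cycle is related to
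their choice between two short cycles and one long cycle by the familiar
correspondence between signings and $2$-lifts~\cite{BL06}. The closest precedent for
our entropy argument is the multi-pass lower bound of Assadi and N~\cite{AN21} for
noisy cycle counting. They too leave part of the input outside the cycles, treat
one cycle at a time, and use the decay of bias under XOR across segments of the
stream. Lemma~\ref{lem:shift} compresses this strategy, for one pass, into a single
inequality. It uses a random shift to even out conditional entropies, a device that
appears in~\cite{HRV10}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation}
Let $[m]=\{1,\dots,m\}$. A \emph{sign} is an element of $\{\pm1\}$. For a vector $y$
we write $y(i)$ for its $i$-th coordinate and $y(<i)$ for $(y(1),\dots,y(i-1))$.
Constants hidden in $O_t(\cdot)$ and similar notation may depend on the subscripts,
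and those in space bounds also on the success probability.

\paragraph{Streaming algorithms}
An algorithm with $S$ bits of memory has at most $2^S$ states. Its next state may be
any function of its current state, the item being read, the position of that item
in the stream, and a random string that is not charged to the memory. The output is
a function of the final state and the random string.

\paragraph{Entropy}
Let $H$ denote Shannon entropy, with natural logarithms. The \emph{deficiency} of a
random vector $y\in\{\pm1\}^k$ is $D(y)=k\ln2-H(y)$, and likewise
$D(y\mid W)=k\ln2-H(y\mid W)$. We use three standard
facts~\cite[Chapter 2 and Lemma 11.6.1]{CT06}.
\begin{itemize}
\item \emph{Chain rule:} $D(y)=\sum_i D(y(i)\mid y(<i))$.
\item \emph{Monotonicity:} if $W$ determines $V$, then $D(y\mid V)\le D(y\mid W)$.
\item \emph{Pinsker's inequality:} $y$ is within total variation distance
$\sqrt{D(y)/2}$ of the uniform distribution.
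\end{itemize}
A single sign of mean $b$ has deficiency
$\frac{1+b}2\ln(1+b)+\frac{1-b}2\ln(1-b)$. This is at least $b^2/2$ by Pinsker's
inequality, and at most $b^2$ because $\ln(1+u)\le u$. Averaging over $W$, we get
for any random sign $y$ that
\begin{equation}\label{eqn:bias}
\tfrac12\E[b^2]\le D(y\mid W)\le\E[b^2],\qquad\text{where } b=\E[y\mid W].
\end{equation}

\section{Schatten Norms}\label{sec:schatten}

Fix integers $t\ge2$ and $L\ge1$. A \emph{cycle} of length $t$ is a matrix
\[
B=\begin{pmatrix}
Ld_1&1&&\\
&Ld_2&\ddots&\\
&&\ddots&1\\
w&&&Ld_t
\end{pmatrix},\qquad d_1,\dots,d_t,w\in\{\pm1\},
\]
and its \emph{sign} is $s=wd_1\cdots d_t$. Multiplying row $j$ by $d_j$ for each $j$
preserves the singular values and turns $B$ into $LI+U$, where $U$ is a cyclic shift
whose non-zero entries are signs with product $s$. The matrix $U$ is orthogonal and
has characteristic polynomial $\lambda^t-s$. So $LI+U$ is normal, and its singular
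values are the numbers $|L+\omega|$ with $\omega^t=s$. Thus $\|B\|_p^p=F_s$, where
\[
F_s=\sum_{\omega^t=s}|L+\omega|^p .
\]

For $m\ge1$, let $\mathcal A_s$ be the set of $2tm\times2tm$ matrices that, after
reordering the indices, are block diagonal with $m$ cycles of length $t$ and sign
$s$ and with $tm$ blocks $(\pm L)$ of size one. Then
\begin{equation}\label{eqn:norm}
\|A\|_p^p=m(F_s+tL^p)\qquad\text{for every } A\in\mathcal A_s .
\end{equation}
We show here that $s$ is hard to find, and in Section~\ref{sec:proof} that
$F_1\ne F_{-1}$ for a suitable $L$.

\begin{theorem}\label{thm:sign}
Let $\delta>0$. If a one-pass algorithm with $S$ bits of memory outputs $s$ with
probability at least $\frac12+2\delta$ on every insertion-only stream of a matrix in
$\mathcal A_s$, for both signs $s$, then
\[
S\ge\frac\delta2\,m^{1-1/t}-\ln\frac1\delta .
\]
\end{theorem}

The proof uses products of shifted vectors. For $x_1,\dots,x_t\in\{\pm1\}^{2m}$ and
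$a\in[m]^t$, define $z_a\in\{\pm1\}^m$ by
\[
z_a(i)=x_1(a_1+i)\,x_2(a_2+i)\cdots x_t(a_t+i).
\]

\begin{lemma}\label{lem:shift}
If $x_1,\dots,x_t$ are independent random vectors, then the average of $D(z_a)$ over
$a\in[m]^t$ satisfies
\[
\E_a D(z_a)\le m\prod_{j=1}^t\frac{2D(x_j)}m .
\]
\end{lemma}

\begin{proof}
Let $b_j(k)=\E[x_j(k)\mid x_j(<k)]$ and $\beta_j(k)=\E[b_j(k)^2]$. By the chain rule
and~\eqref{eqn:bias}, $\sum_k\beta_j(k)\le2D(x_j)$.

Fix $a$ and $i$, and let $W$ consist of the $t$ prefixes $x_j(<a_j+i)$. Then $W$
determines $z_a(<i)$. Since the $x_j$ are independent,
$\E[z_a(i)\mid W]=\prod_jb_j(a_j+i)$, and the factors are independent. By
monotonicity and~\eqref{eqn:bias},
\[
D\bigl(z_a(i)\mid z_a(<i)\bigr)\le D\bigl(z_a(i)\mid W\bigr)
\le\prod_{j=1}^t\beta_j(a_j+i).
\]
The $j$-th factor on the right depends on $a$ only through $a_j$, and its average
over $a_j\in[m]$ is at most $2D(x_j)/m$. Average over $a$, sum over $i\in[m]$, and
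apply the chain rule.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sign}]
\emph{The stream.}
Choose $x_1,\dots,x_t\in\{\pm1\}^{2m}$, $a\in[m]^t$ and $s\in\{\pm1\}$ uniformly and
independently, and let $w=sz_a$. Index the rows and columns by $[t]\times[2m]$. For
$j=1,\dots,t$, phase $j$ of the stream puts $Lx_j(k)$ on the diagonal at index
$(j,k)$, for $k=1,\dots,2m$. A last phase does the following for $i=1,\dots,m$.
Writing $v_j=(j,a_j+i)$, it puts $1$ at the positions
$(v_1,v_2),\dots,(v_{t-1},v_t)$ and $w(i)$ at $(v_t,v_1)$. This creates $m$ disjoint
cycles, the $i$-th of sign $w(i)z_a(i)=s$, so the matrix is in $\mathcal A_s$. Fix
the random string of the algorithm so that it outputs $s$ with probability at least
$\frac12+2\delta$ on this random stream.

\emph{Conditioning on the memory.}
Call the list of states at the ends of phases $1,\dots,t$ the \emph{record}. There
are at most $2^{tS}$ records, so those of probability less than $\delta2^{-tS}$ have
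total probability at most $\delta$. Hence there is a record of probability at least
$\delta2^{-tS}$ given which the algorithm succeeds with probability at least
$\frac12+\delta$. Condition on this record from now on.

The state after phase $j$ is a function of $x_j$ and the state before phase $j$. So
the tuples $(x_1,\dots,x_t)$ that produce the record form a product set
$R_1\times\dots\times R_t$. Consequently $x_1,\dots,x_t,a,s$ are still independent,
$a$ and $s$ are still uniform, and $x_j$ is uniform on $R_j$. With
$d=S+\ln(1/\delta)$,
\[
\sum_{j=1}^tD(x_j)=\ln\frac{2^{2tm}}{|R_1|\cdots|R_t|}\le\ln\frac{2^{tS}}\delta\le td .
\]
By the AM--GM inequality and Lemma~\ref{lem:shift}, $\E_aD(z_a)\le m(2d/m)^t$.

\emph{The last phase.}
The output is now a function of $(a,w)$ alone. Extend this function arbitrarily to
pairs that cannot occur. If $w$ were uniform and independent of $(a,s)$, the output
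would equal $s$ with probability at most $\frac12$. For each fixed $a$ and $s$, the
true vector $w=sz_a$ is within total variation distance $\sqrt{D(z_a)/2}$ of
uniform. Therefore, by concavity of the square root,
\[
\delta\le\E_a\sqrt{D(z_a)/2}\le\sqrt{m(2d/m)^t}.
\]
This gives $d\ge\frac12\delta^{2/t}m^{1-1/t}\ge\frac\delta2m^{1-1/t}$, as claimed.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{lemma}\label{lem:gap}
If $\binom{p/2}{t}\ne0$, then $F_1\ne F_{-1}$ for all sufficiently large $L$.
\end{lemma}

\begin{proof}
For an integer $r$, the sum $\sum_{\omega^t=s}\omega^r$ is $ts^{r/t}$ if $t$ divides
$r$ and is $0$ otherwise. Hence
\begin{equation}\label{eqn:roots}
\sum_{\omega^t=1}\omega^r-\sum_{\omega^t=-1}\omega^r=
\begin{cases}
2t,&r\text{ is an odd multiple of }t;\\
0,&\text{otherwise.}
\end{cases}
\end{equation}
For $\gamma=1/L<1$ and $|\omega|=1$, the binomial series gives the absolutely
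convergent expansion
\[
|1+\gamma\omega|^p=(1+\gamma\omega)^{p/2}(1+\gamma\bar\omega)^{p/2}
=\sum_{k,\ell\ge0}\binom{p/2}{k}\binom{p/2}{\ell}\gamma^{k+\ell}\omega^{k-\ell}.
\]
By~\eqref{eqn:roots}, the only terms with $k+\ell\le t$ that contribute to
$F_1-F_{-1}$ are $(k,\ell)=(t,0)$ and $(0,t)$. Thus
\[
\frac{F_1-F_{-1}}{L^p}=4t\binom{p/2}{t}\gamma^t+O_{p,t}(\gamma^{t+1})
\qquad\text{as }\gamma\to0,
\]
which is non-zero for all small $\gamma>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $p/2$ is not an integer, $\binom{p/2}{t}\ne0$. Fix an integer $L=L(p,t)$ as in
Lemma~\ref{lem:gap}. Let $m=\lfloor n/(2t)\rfloor$ and pad the matrices of
$\mathcal A_{\pm1}$ with zeros to size $n\times n$. They have at most two non-zero
entries in each row and column, all in $\{\pm1,\pm L\}$. By~\eqref{eqn:norm},
$\|A\|_p^p$ takes one value on $\mathcal A_1$ and another on $\mathcal A_{-1}$, and
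the ratio $\rho>1$ of the larger to the smaller depends only on $p$ and $t$. Choose
$c=c(p,t)\in(0,1)$ with $\frac{1+c}{1-c}<\min\{\rho,\rho^{1/p}\}$. Then a
$(1\pm c)$-approximation of $\|A\|_p^p$ or of $\|A\|_p$ determines $s$, and
Theorem~\ref{thm:sign} gives the bound $\Omega_t(n^{1-1/t})$.

Finally, let $g(\eps)=1/t$ for the largest integer $t\in[2,1/\eps]$ with
$\eps\le c(p,t)$, and let $g(\eps)=1$ if there is none. Every fixed $t$ qualifies
once $\eps$ is small enough, so $g(\eps)\to0$.
\end{proof}

\begin{remark}
A reader who grants the BHH lower bound, as the earlier proofs do, can skip
Theorem~\ref{thm:sign} and Lemma~\ref{lem:shift}. That bound~\cite{VY11} reads as
follows. Let $2t$ divide $n$. Alice has $x\in\{\pm1\}^n$. Bob has a partition of
$[n]$ into sets $e$ of size $t$, and signs $w_e$ such that $w_e\prod_{i\in e}x(i)$
has the same value $s$ for all $e$. A one-way protocol in which Bob finds $s$ with
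small constant error needs $\Omega_t(n^{1-1/t})$ bits. To apply it, Alice puts $Lx$
on the diagonal and Bob closes each $e$ into a cycle with corner entry $w_e$. Then
$\|A\|_p^p=(n/t)F_s$, and Lemma~\ref{lem:gap} is all that remains. We do not reprove
this two-party bound: our argument uses the memory limit at $t$ points of the stream.
\end{remark}

\section{Extensions}\label{sec:ext}

\paragraph{Even $p$}
For an even integer $p\ge4$, take $t=p/2$. Then $\binom{p/2}{t}=1$, and the same
proof gives the $\Omega_p(n^{1-2/p})$ bound of~\cite{LW16} for sparse matrices with
bounded entries.

\paragraph{Row order}
The near-linear bound of~\cite{BCKLWY18} for matrices presented row by row also
follows. Give each $v\in[t]\times[2m]$ two columns, with unit vectors $e_v$ and
$e'_v$. Phase $j$ presents the row $Lx_j(k)e_v+e'_v$ for each $v=(j,k)$. For each
$i$, with $v_j=(j,a_j+i)$ as before, the last phase presents the rows
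$Le'_{v_j}+e_{v_{j+1}}$ for $j<t$ and the row $Le'_{v_t}+w(i)e_{v_1}$. Append zero
rows to make the matrix square. Up to the order of its rows and columns, it consists
of $m$ cycles of length $2t$ and sign $s$, together with $tm$ rows of norm
$\sqrt{L^2+1}$ that share no column with another row. Lemma~\ref{lem:gap} for length
$2t$ gives the gap. The proof of Theorem~\ref{thm:sign} applies unchanged, since it
needs only that phase $j$ is determined by $x_j$ and the last phase by $(a,w)$.

\paragraph{An explicit exponent}
The gap obtained in~\cite{LW16} is exponentially small in $t$. At the price of a
slightly longer calculation than Lemma~\ref{lem:gap}, the choice $L=1$ gives a
polynomial gap.

\begin{theorem}\label{thm:explicit}
For $t>p/2$, Theorem~\ref{thm:main} holds with entries in $\{0,\pm1\}$ and
$c=\Omega_p(t^{-p-1})$. Hence one can take $g(\eps)=O_p(\eps^{1/(p+1)})$.
\end{theorem}

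\begin{proof}
Let $L=1$. On $[-\pi,\pi]$ put $\phi(\theta)=|1+e^{i\theta}|^p=(2\cos\frac\theta2)^p$,
and let $\phi_k=\phi_{-k}=\frac1{2\pi}\int_{-\pi}^\pi\phi(\theta)\cos k\theta\,d\theta$
be its Fourier coefficients. The function
$(2\cos\frac\theta2)^{p+1}\sin((k+\frac12)\theta)$ vanishes at $\pm\pi$ and has
derivative
\[
\phi(\theta)\Bigl[\bigl(k-\tfrac p2\bigr)\cos k\theta
+\bigl(k+1+\tfrac p2\bigr)\cos(k+1)\theta\Bigr].
\]
Integrating over $[-\pi,\pi]$ gives
\[
\phi_{k+1}=-\frac{k-p/2}{k+1+p/2}\,\phi_k\qquad(k\ge0).
\]
Since $\phi_0>0$ and $p/2\notin\Z$, no $\phi_k$ vanishes, and the signs alternate for
$k>p/2$. Also $|\phi_{k+1}/\phi_k|=1-(p+1)/k+O_p(k^{-2})$, so
$|\phi_k|=\Theta_p(k^{-p-1})$. The Fourier series therefore converges absolutely to
the continuous function $\phi$, and~\eqref{eqn:roots} yields
\[
F_1-F_{-1}=4t(\phi_t+\phi_{3t}+\phi_{5t}+\cdots).
\]
These indices all exceed $p/2$ and have the same parity, so the terms have the same
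sign. Thus $|F_1-F_{-1}|\ge4t|\phi_t|=\Omega_p(t^{-p})$, while $F_s+t\le(2^p+1)t$.
The ratio in the proof of Theorem~\ref{thm:main} is then
$\rho\ge1+\Omega_p(t^{-p-1})$, which allows $c=\Omega_p(t^{-p-1})$. For small $\eps$
we may therefore take $t=\Theta_p(\eps^{-1/(p+1)})$ and $g(\eps)=1/t$.
\end{proof}

\end{document}
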